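# A short proof of the universal property of the biased quotient completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioffo constructed a quotient completion for doctrines whose base has only weak finite products, and showed that it classifies left covering morphisms. We give a short, self-contained proof. Relations are treated as natural functions of generalized elements, which removes the need for strictification and for comparisons between weak products. The universal property then follows from one equation. The proof applies to every biased elementary doctrine, with or without comprehensions.

## 1. Introduction

Carboni and Vitale showed that exact functors out of the exact completion of a category with weak finite limits correspond to left covering functors [CV, Theorem 29]. Maietti and Rosolini proved a universal property for the quotient completion of an elementary doctrine, whose base has strict products [MR1, Theorem 5.8].

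Cioffo [C], see also [C′], extended both constructions to *biased* elementary doctrines. His main theorem [C, Theorem 6.15] is an equivalence

$$\mathbf{QD}(\overline P,R)\simeq \mathbf{Lco}(P,R),$$

where $P$ has full weak comprehensions and comprehensive diagonals. It rests on his strictification theorem [C, Theorem 5.3] and his structure theorem for $\overline P$ [C, Theorem 6.6]. I know of no other proof. The relational completion of Dagnino and Pasquali [DP1, DP2] also covers the exact completion, but it requires composition of relations, which is not assumed here.

**What is new.** We prove all three of Cioffo's theorems from the definitions. Two changes make the proof simpler.

1. In [C], a relation is an element of the fibre over a weak product. One must show that its defining condition is independent of an auxiliary diagram, transport it between weak products, pass to a limit, and build an elementary doctrine on the free product completion [C, 4.1, 4.6, 4.7, 5.2, 5.3]. Here a relation is a natural map $\mathcal C(-,X)^2\to P$, which involves no choices. One translation lemma replaces that chain, and strictification becomes a corollary that the main proof does not use.

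2. The extension of a morphism $F$ is governed by the equation $[q\,Fx=q\,Fy]=F\rho(x,y)$ for a quotient $q$. This equation gives the action on arrows, fibres and 2-cells. It also proves preservation of products and of comprehensions in a single computation.

Neither fullness of comprehensions nor comprehensive diagonals in $P$ is needed for the equivalence, so the result is more general than the original.

One correction is necessary. The definition of left covering in [C, Definition 6.12] mentions only binary weak products. It must include the empty product, as it does in [CV], or the equivalence is false. Section 6 gives a counterexample, together with the theorem that holds for the binary clause alone.

**Credit.** The first paragraph of the proof of Lemma 1 is Cioffo's computation [C, Lemma 3.9]. Our view of relations is related to Rosolini's observation that independence of liftings is a sheaf condition [C, Remark 5.6]. The stability argument adapts one in [MR2, §4]. Extending a functor by taking quotients is the classical strategy of [CV, MR1].

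## 2. Definitions and statement

A *doctrine* is a functor $P:\mathcal C^{\rm op}\to\mathsf{InfSL}$ into meet-semilattices with top. For $\alpha\in P(X)$ and $x:A\to X$, write $\alpha(x)\in P(A)$ for the reindexing. Variables $x,y,z,w$ range over arrows with a common, arbitrary domain, and formulas are asserted for all their values.

A *weak product* of $X_1,\dots,X_n$, with $n\ge0$, is a cone $p=(p_i:W\to X_i)$ such that every tuple $(x_1,\dots,x_n)$ has the form $pw=(p_1w,\dots,p_nw)$. A *weak square* of $X$ is a weak product of $X,X$. All base categories have weak finite products.

**Biased doctrines** [C, Definitions 3.4 and 4.2]. Suppose given $\delta^p\in P(W)$ for every weak square $p$ with vertex $W$. An element $\alpha\in P(W)$ over a weak product $p$ of $X_1,\dots,X_n$ is *proof-irrelevant* if

$$\alpha(r_1)\wedge\bigwedge_i\delta^{s^i}(t_i)\le\alpha(r_2)\tag{1}$$

for some weak square $r$ of $W$, weak squares $s^i$ of $X_i$, and arrows $t_i$ with $s^it_i=(p_ir_1,p_ir_2)$. The doctrine is *biased elementary* if, for every weak square $p$ of every $X$:

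- **(B1)** $\delta^p(d)=\top$ whenever $pd=(1,1)$.
- **(B2)** $\alpha(p_1)\wedge\delta^p\le\alpha(p_2)$ for all $\alpha\in P(X)$.
- **(B3)** $\delta^v\le\delta^p(g)$ whenever $v$ is a weak square of $A$ and $pg=(uv_1,uv_2)$ for some $u:A\to X$.
- **(B4)** Inequality (1) holds for $\alpha=\delta^p$, $s^1=s^2=p$, and all choices of $r,t_1,t_2$.

**Elementary doctrines.** A doctrine $R$ is *elementary* if its base has finite products and there are $\delta_X\in R(X\times X)$ such that $[x=y]:=\delta_X(x,y)$ satisfies

$$[x=x]=\top,\qquad \beta(z,x)\wedge[x=y]\le\beta(z,y)\quad\text{for all }\beta\in R(Z\times X).\tag{2}$$

This is the standard equivalent form of Lawvere's adjoint definition. It gives the usual laws of equality, including that equality on a product is componentwise. The doctrine has *comprehensive diagonals* if $[x=y]=\top$ implies $x=y$.

**Quotients.** The *kernel* of an arrow $g$ is the equivalence relation $(\ker g)(x,y)=[gx=gy]$. An element $\alpha$ is *$\rho$-invariant* if $\alpha(x)\wedge\rho(x,y)\le\alpha(y)$. A *quotient* of an equivalence relation $\rho$ on $X$ is an arrow $q:X\to Q$ universal among those with $\rho\le\ker q$. It is:

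- *effective* if $\rho=\ker q$;
- *of effective descent* if reindexing along $q$ is an isomorphism from $R(Q)$ onto the $\rho$-invariant elements;
- *stable* if its pullbacks are quotients.

A *quotient doctrine* is an elementary doctrine with comprehensive diagonals in which every equivalence relation has a quotient with these three properties.

**Comprehensions.** A *weak comprehension* of $\alpha\in P(X)$ is an arrow $m:M\to X$ such that $\alpha(x)=\top$ exactly when $x$ factors through $m$. It is *full* if $\beta(m)=\top$ implies $\alpha\le\beta$. It is *strict* if $m$ is monic, and we then write $\{\alpha\}$ for $M$.

**Morphisms.** Let $R$ be elementary. A *morphism* $F:P\to R$ is a functor between the bases, together with maps $F:P(X)\to R(FX)$ preserving finite meets, such that

$$F(\alpha(x))=(F\alpha)(Fx),\qquad F\delta^p=[Fp_1=Fp_2].$$

For elementary $P$, take $\delta^p=[p_1=p_2]$. A *2-cell* $F\Rightarrow F'$ is a natural transformation $\theta$ with $F\alpha\le(F'\alpha)(\theta_X)$ for all $\alpha\in P(X)$. We say that $F$:

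- *covers products* if $\langle Fp_i\rangle:FW\to\prod_iFX_i$ is a quotient for every weak product with $n=0$ or $n=2$;
- *covers comprehensions* if the induced arrow $FM\to\{F\alpha\}$ is a quotient for every weak comprehension $M\to X$ of every $\alpha$.

The *left covering* morphisms are those that do both. They form the category $\mathbf{Lco}(P,R)$. The objects of $\mathbf{QD}$ are the quotient doctrines with full strict comprehensions. Its arrows are the morphisms preserving finite products, quotients and comprehensions.

**Theorem.** *Let $P$ be any biased elementary doctrine, and let $J:P\to\overline P$ be its quotient completion, described in Section 4.*

**(a)** *$\overline P$ is a quotient doctrine. If $P$ has (full) weak comprehensions, then $\overline P$ has (full) strict comprehensions.*

**(b)** *For every quotient doctrine $R$, the functor $G\mapsto GJ$ is an equivalence from the category of morphisms $\overline P\to R$ preserving finite products and quotients to the category of morphisms $P\to R$ covering products.*

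**(c)** *If $P$ has weak comprehensions and $R$ has strict ones, such a $G$ preserves comprehensions if and only if $GJ$ covers them.*

*In particular, if $P$ has full weak comprehensions and $R\in\mathbf{QD}$, then $\overline P\in\mathbf{QD}$, and composition with $J$ is an equivalence $\mathbf{QD}(\overline P,R)\simeq\mathbf{Lco}(P,R)$.*

## 3. Predicates

A *predicate* on $X_1,\dots,X_n$ assigns to every tuple $x=(x_i:A\to X_i)$ an element $\varphi(x)\in P(A)$, naturally in $A$. That is, $\varphi(x)(a)=\varphi(xa)$. Order and meets are pointwise.

For a weak product $p$ we have $\varphi(pw)=\varphi(p)(w)$. Hence an inequality between predicates holds everywhere as soon as it holds at $p$.

**Lemma 1.** *The formula $\delta^p=[p_1=p_2]$ identifies biased elementary structures on $P$ with families of binary predicates $[x=y]$, one on each object, such that:*

- **(E1)** *$[x=y]$ is reflexive, symmetric and transitive;*
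- **(E2)** *$\alpha(x)\wedge[x=y]\le\alpha(y)$ for all $\alpha\in P(X)$;*
- **(E3)** *$[x=y]\le[ux=uy]$ for all $u:X\to Y$.*

*Moreover, the proof-irrelevant elements over a weak product $p$ are exactly the values $\varphi(p)$ of the **extensional** predicates, meaning those with*

$$\varphi(x)\wedge\bigwedge_i[x_i=y_i]\le\varphi(y).\tag{3}$$

*Proof.* Assume (B1)–(B4). Let $\alpha$ satisfy (1), and let $w,w':A\to W$ have $pw=pw'=(u_1,\dots,u_n)$. Choose a weak square $v$ of $A$ and arrows $d,g$ with $vd=(1,1)$ and $rg=(wv_1,w'v_2)$. Then $s^it_ig=(u_iv_1,u_iv_2)$, so (B3) and (B1) give $\delta^{s^i}(t_igd)=\top$. Reindexing (1) along $gd$ gives $\alpha(w)\le\alpha(w')$, and equality follows by symmetry. Thus $\varphi(pw):=\alpha(w)$ defines a predicate.

By (B4) this applies to $\delta^p$, giving a predicate $[x=y]_p$. Axiom (B3) says that $[x=y]_v\le[ux=uy]_p$. Taking $u=1$ lets us drop the subscript, and the general case is (E3). Axioms (B1) and (B2) give reflexivity and (E2).

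Inequality (1) is now (3) at $(x,y)=(pr_1,pr_2)$. This cone is a weak product, so (1) is equivalent to (3). This proves the last assertion. In particular, equality is extensional, so $[x=y]\wedge[x=z]\le[y=z]$. With reflexivity this gives (E1).

Conversely, given (E1)–(E3), axioms (B1)–(B3) are instances of reflexivity, (E2) and (E3). Axiom (B4) follows from symmetry and transitivity. ∎

By naturality, every morphism satisfies $F[x=y]=[Fx=Fy]$.

Cioffo's poset $P^s[X_1,\dots,X_n]$ consists of the proof-irrelevant elements, identified along the comparison arrows between weak products. By Lemma 1 it is the poset of extensional predicates. His reindexing is substitution, since $\varphi(p)(g)=\varphi(pg)$.

His equivalence relations on $X$ are therefore the extensional, reflexive, symmetric and transitive binary predicates. A symmetric transitive predicate $\rho$ is reflexive and extensional exactly when $[x=y]\le\rho(x,y)$. So the construction that follows is his quotient completion.

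## 4. The completion: proof of (a)

A *setoid* $\mathbf X=(X,\rho)$ is an object with a symmetric transitive predicate satisfying $[x=y]\le\rho(x,y)$. A *map* $\mathbf X\to\mathbf Y=(Y,\sigma)$ is an arrow $u:X\to Y$ with $\rho(x,y)\le\sigma(ux,uy)$. Two maps $u,v$ are identified when $\rho(x,y)\le\sigma(ux,vy)$, or equivalently when $\sigma(u,v)=\top$.

Let $\overline P(\mathbf X)$ consist of the $\rho$-invariant elements of $P(X)$. These are closed under finite meets and under reindexing along maps. Identified maps reindex them equally, by invariance. So $\overline P$ is a doctrine on setoids.

Put $JX=(X,[-=-])$. By (E3), every arrow $A\to X$ is a map $JA\to\mathbf X$, and $J$ is a functor. By (E2), $\overline P(JX)=P(X)$. We let $J$ act as the identity on fibres.

**Products and comprehensions.** Given finitely many setoids $\mathbf X_i=(X_i,\rho_i)$ and arrows $p_i:W\to X_i$, define a setoid $\mathbf W=(W,\pi)$ by

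$$\pi(w,w')=\bigwedge_i\rho_i(p_iw,p_iw').\tag{4}$$

An arrow $v$ is a map into $\mathbf W$ exactly when all $p_iv$ are maps. Two maps into $\mathbf W$ are identified exactly when their composites with each $p_i$ are. Thus weak universal properties become strict:

- If $p$ is a weak product, then $\mathbf W$ is the product of the $\mathbf X_i$.
- If $p$ is a single arrow, a weak comprehension in $P$ of some $\alpha\in\overline P(\mathbf X_1)$, then $\mathbf W\to\mathbf X_1$ is a strict comprehension of $\alpha$. It is full if $p$ is.

**Equality.** For a weak square $p$ of $X$, put $\delta_{\mathbf X}=\rho(p)$. This lies in $\overline P(\mathbf X\times\mathbf X)$ by symmetry and transitivity. For maps $x,y$ into $\mathbf X$ we have $\delta_{\mathbf X}(x,y)=\rho(x,y)$. This gives reflexivity and comprehensive diagonals, and shows that $J$ preserves equality.

If $w,w'$ represent $\langle z,x\rangle$ and $\langle z,y\rangle$ in $\mathbf Z\times\mathbf X$, then $\pi(w,w')=\rho(x,y)$. So the second law in (2) is an instance of the $\pi$-invariance of $\beta$.

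**Quotients.** Let $\mu$ be a $\overline P$-equivalence relation on $\mathbf X$. Evaluating it on maps $JA\to\mathbf X$ gives a symmetric transitive predicate on $X$, which contains $\rho$ by (2). The identity of $X$ therefore gives a map

$$(X,\rho)\longrightarrow(X,\mu)\tag{5}$$

with kernel $\mu$. The maps out of $(X,\mu)$ are exactly the maps $v$ out of $\mathbf X$ with $\mu\le\ker v$. Its fibre consists exactly of the $\mu$-invariant elements of $\overline P(\mathbf X)$. So (5) is an effective quotient of effective descent. In particular, the identity of $X$ gives a quotient $\varepsilon_{\mathbf X}:JX\to\mathbf X$.

**Stability.** We claim that $u:\mathbf X\to\mathbf Y$ is a quotient exactly when every map $JA\to\mathbf Y$ lifts along $u$. The maps (5) have this property, and every quotient is isomorphic to one of them.

Conversely, a lift of $\varepsilon_{\mathbf Y}$ is an arrow $s:Y\to X$ with $\sigma(us,1)=\top$. Then $\sigma(y,y')=\sigma(usy,usy')$ and $\sigma(usu,u)=\top$. So $s$ is a map inverse to $u:(X,\ker u)\to\mathbf Y$, and $u:\mathbf X\to\mathbf Y$ is a quotient.

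The lifting property is stable under pullback. This proves (a). ∎

## 5. The universal property

Let $R$ be a quotient doctrine. By definition, a quotient in $R$ is epic, it is the quotient of its kernel, and reindexing along it reflects inequalities.

**Lemma 2.** *If $q$ is a quotient in $R$, then $gq$ is a quotient if and only if $g$ is. Finite products of quotients are quotients.*

*Proof.* The arrows $q\times1$ and $1\times q$ are pullbacks of $q$, hence quotients. So reindexing along $q\times q$ reflects inequalities, and

$$\ker g\le\ker h\iff\ker gq\le\ker hq.$$

Every $k$ with $\ker gq\le\ker k$ is uniquely of the form $hq$, since $\ker q\le\ker gq$. Also $h=lg$ if and only if $hq=lgq$. Thus $g$ is the quotient of its kernel exactly when $gq$ is. Finally, $q\times q'=(q\times1)(1\times q')$. ∎

Given a morphism $F:P\to R$, say that a quotient $q:FX\to Q$ *presents* the setoid $(X,\rho)$ if

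$$[q\,Fx=q\,Fy]=F\rho(x,y).\tag{6}$$

Here $F\rho(x,y)$ means $F(\rho(x,y))$.

**Lemma 3.** *Suppose $F$ covers products. Then every setoid $\mathbf X=(X,\rho)$ has a presentation, and any presentation $q:FX\to Q$ satisfies the following.*

1. *An arrow $g$ out of $FX$ factors through $q$, necessarily uniquely, if and only if $F\rho(x,y)\le[g\,Fx=g\,Fy]$. Hence two presentations differ by a unique isomorphism.*
2. *For every $\alpha\in\overline P(\mathbf X)$ there is a unique $\beta\in R(Q)$ with $\beta(q)=F\alpha$.*

*Proof.* We use the following test, valid for every object $X$.

> An inequality in $R((FX)^n)$, with $n=2$ or $3$, holds if it holds at all tuples $(Fx_1,\dots,Fx_n)$.

To prove the test, take a weak square $(W,p)$ of $X$ and a weak product $W'$ of $W,X$. The arrows

$$c=\langle Fp_1,Fp_2\rangle:FW\to(FX)^2,\qquad FW'\to FW\times FX\xrightarrow{\,c\times1\,}(FX)^3$$

are tuples of the stated form. They are quotients by Lemma 2, so reindexing along them reflects inequalities.

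By the test and (6), the inequality in assertion 1 says that $\ker q\le\ker g$. Likewise, applying $F$ to $\alpha(x)\wedge\rho(x,y)\le\alpha(y)$ shows that $F\alpha$ is $\ker q$-invariant. This proves both assertions.

For existence, put $\gamma=F\rho(p)\in R(FW)$. Applying $F$ to the extensionality of $\rho$ gives

$$\gamma(Fw)\wedge[c\,Fw=c\,Fw']\le\gamma(Fw').$$

By the test for $W$, the element $\gamma$ is $\ker c$-invariant. So $\gamma=\rho'(c)$ for some $\rho'\in R(FX\times FX)$. Writing $(x,y)=pw$ gives

$$\rho'(Fx,Fy)=F\rho(x,y).$$

Taking $x=y=1$ shows that $\rho'$ is reflexive, and the test shows that it is symmetric and transitive. Its quotient is effective, so it presents $\mathbf X$. ∎

### Proof of (b) and (c)

Both directions use the following relationship between a morphism $G:\overline P\to R$, a morphism $F:P\to R$, and arrows $q_{\mathbf X}:FX\to G\mathbf X$:

$$q_{\mathbf X}\text{ presents }\mathbf X,\qquad Gu\;q_{\mathbf X}=q_{\mathbf Y}\,Fu,\qquad(G\alpha)(q_{\mathbf X})=F\alpha.\tag{7}$$

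Here $u:\mathbf X\to\mathbf Y$ and $\alpha\in\overline P(\mathbf X)$ are arbitrary.

**Restriction.** Let $G$ preserve finite products and quotients. Then (7) holds for $F=GJ$ and $q_{\mathbf X}=G\varepsilon_{\mathbf X}$, because $G$ preserves equality, composition and reindexing.

Take $\mathbf W$ as in (4) with $\mathbf X_i=JX_i$. Then $Fp_i=Gp_i\;q_{\mathbf W}$, and $q_{\mathbf W}$ is a quotient. For a weak product $p$, this shows that $F$ covers products. For a weak comprehension $p$, it shows that $F$ covers comprehensions if $G$ preserves them.

**Extension.** Let $F$ cover products. Choose a presentation $q_{\mathbf X}:FX\to G\mathbf X$ of every setoid, with $q_{JX}=1$. Lemma 3 gives unique $Gu$ and $G\alpha$ satisfying (7). For $Gu$, its hypothesis is $F\rho(x,y)\le F\sigma(ux,uy)$, which holds because $u$ is a map. For parallel maps $u,v$, equation (6) gives

$$[q_{\mathbf Y}Fu=q_{\mathbf Y}Fv]=F\sigma(u,v).\tag{8}$$

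Since $R$ has comprehensive diagonals, $Gu$ is independent of the representative $u$.

By uniqueness in (7), $G$ preserves identities, composition, finite meets and reindexing, and $GJ=F$. It preserves equality, since (8) says that $[Gu=Gv]$ and $G\sigma(u,v)$ agree after reindexing along $q_{\mathbf X}$. If $u$ is the quotient (5), then $Gu\;q_{(X,\rho)}=q_{(X,\mu)}$. So $G$ preserves quotients by Lemma 2.

**Products and comprehensions.** Assume (7), with $F$ covering products. Let $p_i:\mathbf W\to\mathbf X_i$ be a nullary or binary product, or the comprehension of some $\alpha$, constructed as in (4). Let $\ell_i:L\to G\mathbf X_i$ be the product of the $G\mathbf X_i$, or the comprehension of $G\alpha$, respectively. We must show that the comparison $k:G\mathbf W\to L$ is invertible.

Put $e=kq_{\mathbf W}$, so that $\ell_ie=q_{\mathbf X_i}Fp_i$. By (6) and (4),

$$
\begin{aligned}
F\pi(w,w')=[q_{\mathbf W}Fw=q_{\mathbf W}Fw']&\le[e\,Fw=e\,Fw']\\
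&\le\bigwedge_i[\ell_ie\,Fw=\ell_ie\,Fw']=F\pi(w,w').
\end{aligned}
$$

So if $e$ is a quotient, it is a second presentation of $\mathbf W$, and $k$ is invertible. In the two cases, $e$ is the composite

$$FW\to\prod_iFX_i\to\prod_iG\mathbf X_i\qquad\text{or}\qquad FW\to\{F\alpha\}\to\{G\alpha\}.$$

The first arrow is a quotient when $F$ covers products or comprehensions, respectively. The second is a product of quotients in the first case. In the second case it is the pullback of $q_{\mathbf X_1}$ along $\ell_1$, because $F\alpha=(G\alpha)(q_{\mathbf X_1})$. By Lemma 2 and stability, $e$ is a quotient.

Thus $G$ preserves finite products, and it preserves comprehensions if $F$ covers them. This proves (c) and essential surjectivity in (b).

**2-cells.** Let $G,G'$ preserve finite products and quotients, with restrictions $F,F'$ and presentations $q=G\varepsilon$, $q'=G'\varepsilon$. Let $\theta:F\Rightarrow F'$ be a 2-cell. By naturality at $\varepsilon_{\mathbf X}$, any extension $\bar\theta:G\Rightarrow G'$ must satisfy

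$$\bar\theta_{\mathbf X}\,q_{\mathbf X}=q'_{\mathbf X}\,\theta_X.$$

This equation has a unique solution by Lemma 3, because for $x,y:A\to X$,

$$F\rho(x,y)\le(F'\rho(x,y))(\theta_A)=[q'_{\mathbf X}\theta_XFx=q'_{\mathbf X}\theta_XFy].$$

Since $\varepsilon_{JX}=1$, we have $\bar\theta_{JX}=\theta_X$. Naturality follows by cancelling $q_{\mathbf X}$ from

$$\bar\theta_{\mathbf Y}\,Gu\;q_{\mathbf X}=q'_{\mathbf Y}\,\theta_Y\,Fu=q'_{\mathbf Y}\,F'u\;\theta_X=G'u\;\bar\theta_{\mathbf X}\,q_{\mathbf X}.$$

Finally, $G\alpha\le(G'\alpha)(\bar\theta_{\mathbf X})$ holds because its reindexing along $q_{\mathbf X}$ is $F\alpha\le(F'\alpha)(\theta_X)$. So restriction is fully faithful, and the theorem is proved. ∎

## 6. Complements

### Strictification

Let $\mathcal C_s$ be the free finite product completion of $\mathcal C$. Its objects are finite lists, and its products are concatenations. An arrow $[X_1,\dots,X_n]\to[Y_1,\dots,Y_m]$ is a function $s$ on indices together with arrows $u_j:X_{s(j)}\to Y_j$.

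**Corollary** [C, Theorem 5.3]. *If $P$ is biased elementary, then $P^s$ is an elementary doctrine on $\mathcal C_s$. Conversely, an elementary doctrine on $\mathcal C_s$ restricts to a biased elementary doctrine on $\mathcal C$.*

*Proof.* The substitution $\varphi\mapsto\varphi(u_1x_{s(1)},\dots,u_mx_{s(m)})$ is functorial and preserves meets. It preserves extensionality by (E3). The predicate $\bigwedge_i[x_i=y_i]$ is reflexive and extensional by (E1). With this as equality, the second law in (2) is an instance of (3).

Cioffo keeps only $\top$ over the empty list. This changes nothing in the proof, since there is no arrow from the empty list to a nonempty one.

For the converse, (E1)–(E3) are preserved by restriction along any functor, so Lemma 1 applies. ∎

### The empty product is needed

Let $R$ be the subset doctrine on $\mathsf{Set}$. Let $F$ be constant at $\varnothing$, with the unique maps on fibres. This morphism covers binary products and comprehensions, so it meets the literal wording of [C, Definition 6.12].

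For a weak terminal object $T$, the map $JT\to(T,\top)$ is a quotient onto the terminal setoid. Every $G\in\mathbf{QD}(\overline P,R)$ therefore has $GJT\ne\varnothing$. So $F$ is not isomorphic to any $GJ$.

Our proof uses the clause $n=0$ only for the terminal object. If that clause is omitted, the same proof gives (b) and (c) with "binary products" in place of "finite products".

### The arrows of Lco

In [C] the arrows of $\mathbf{Lco}(P,R)$ are described both as natural transformations and as 2-cells. These agree when $P$ has weak comprehensions and $R\in\mathbf{QD}$.

Indeed, let $\theta:F\Rightarrow F'$ be natural, and let $m:M\to X$ be a weak comprehension of $\alpha$. Put $\beta=(F'\alpha)(\theta_X)$. Then $\beta(Fm)=(F'(\alpha(m)))(\theta_M)=\top$. Since $FM\to\{F\alpha\}$ is a quotient, $\beta$ restricts to $\top$ on $\{F\alpha\}$. Fullness gives $F\alpha\le\beta$.
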